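\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\wt}{\operatorname{wt}}

\title[Algebraicity via continuation in the flux]{Algebraicity of Floer homology sheaves via continuation in the flux}
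\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a Weinstein manifold, or a closed monotone or negatively monotone symplectic manifold whose Fukaya category has Bohr--Sommerfeld monotone generators. The torus $H^1(M,\bG_m)$ moves Lagrangian branes by symplectic isotopies and unitary local systems. Kartal proved that Floer homology varies algebraically under these motions, assuming in the closed case that $M$ is non-degenerate.

We give a short proof, which does not need non-degeneracy. We keep the weights of the disc counts fixed and turn off the flux in Floer's equation by continuation maps. These maps converge by two elementary energy estimates, the first of which is adapted from L\^e and Ono.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip.6em
\parindent0em

\section{Introduction}

\subsection{Motivation}
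Let $(M,\omega)$ be a connected symplectic manifold and let $\Lambda=\bC((T^\bR))$ be the Novikov field. Write $\Gamma$ for $H_1(M,\bZ)$ modulo torsion and put $R=\Lambda[\Gamma]$, so that $H^1(M,\bG_m)=\operatorname{Spec}R$. A closed point $z$ of this torus is a homomorphism $\Gamma\to\Lambda^*$. It can be written as
\begin{equation}\label{eq:z}
z^\gamma=T^{\langle\alpha,\gamma\rangle}z_0^\gamma,
\end{equation}
where $\alpha$ is a closed $1$-form and the values of $z_0$ have valuation zero. Define $X_\alpha$ by $\omega(\cdot,X_\alpha)=\alpha$ and let $\phi^t$ be its flow. When $M$ is open, $\alpha$ is chosen to make this flow complete. Applying $\phi^1$ to a brane $L$ and tensoring with the unitary local system $\xi_{z_0}$ gives a brane $\phi_z(L)$, which depends only on $z$ up to Hamiltonian isotopy.

Family Floer theory \cite{Ab} leads one to expect that $HF(L,\phi_z(L'))$ is analytic in $z$. It need not be algebraic. For example, a circle translated around a $2$-torus keeps returning to itself, so the rank jumps infinitely often. Kartal \cite{K2} showed that monotonicity or exactness, together with a generation hypothesis, rules out such behavior. The aim of this article is to prove his theorem by a direct Floer-theoretic argument.

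\subsection{Algebraicity of Floer homology}
Complexes are graded as the Floer groups are, by $\bZ/2$ or by $\bZ$. A complex of vector bundles is \textbf{finite} if its total rank is finite. Under the assumption stated below, we prove:

\begin{thm}[cf.\ {\cite[Theorem 1.1]{K2}}]\label{thm:sheaf}
For any two closed, tautologically unobstructed Lagrangian branes $L,L'$ in $M$, there is a finite complex $\cE$ of algebraic vector bundles on $H^1(M,\bG_m)$ such that
\[
H^*(\cE|_z)\cong HF(L,\phi_z(L'))\qquad\text{for every }z\in H^1(M,\bG_m).
\]
\end{thm}

\begin{assump}\label{assump}
Either $M$ is Weinstein, or $M$ is closed, monotone or negatively monotone, and finitely many Bohr--Sommerfeld monotone Lagrangians split-generate its Fukaya category.
\end{assump}

In \cite{K2} a closed $M$ is also required to be non-degenerate. Our proof uses only that $L$ and $L'$ are split-generated. In particular, an infinite generating set is also allowed, since one can discard all but the finitely many generators that these two branes need. The branes themselves need not be monotone or exact.

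As in \cite{K2}, the theorem has the following consequence, which extends the result on iterates in \cite{K1}.

\begin{cor}\label{cor:rank}
For each $k$, the set of $z$ with $\dim HF(L,\phi_z(L'))\geq k$ is Zariski closed. For each $\alpha$, the dimension of $HF(L,\phi^t(L'))$ is constant outside a finite set of $t\in\bR$.
\end{cor}

\subsection{Geometricity by continuation}
Let $\cF$ be the full subcategory of the (wrapped) Fukaya category on the generators, which are the cocores in the Weinstein case. Kartal deforms the diagonal bimodule of $\cF$ to an $R$-linear bimodule $\fM$ by counting a strip $u$ with weight $T^{A(u)}z^{[u]}$. Here $A(u)$ is the topological energy and $[u]\in\Gamma$ is the class of the midline of the strip. Theorem \ref{thm:sheaf} follows formally from his main abstract theorem, in which $h_L$ denotes the right Yoneda module.

\begin{thm}[cf.\ {\cite[Theorem 1.15]{K2}}]\label{thm:abstract}
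For every closed, tautologically unobstructed brane $L$ and every $z\in H^1(M,\bG_m)$, there is a quasi-isomorphism of right $\cF$-modules
\[
h_L\otimes_\cF\fM|_z\simeq h_{\phi_z(L)}.
\]
\end{thm}

The proof in \cite{K2} first treats small flux, using Fukaya's trick and a semicontinuity theorem over affinoid domains. It reaches large flux by proving that $\fM$ is group-like, which uses homological smoothness. The Weinstein case requires, in addition, a Lefschetz fibration and stop removal. We use none of these ingredients.

Instead we fix $z$, and with it the weights. We then insert the flux $\rho\alpha$ into Floer's equation, for $0\leq\rho\leq1$. The count is algebraic at $\rho=0$ and geometric at $\rho=1$. In between, up to bounded errors,
\[
\text{valuation of the weight}=A(u)+\langle\alpha,[u]\rangle,\qquad
\text{energy}=A(u)+\rho\,\langle\alpha,[u]\rangle .
\]
Assumption \ref{assump} controls one of the two summands. For rigid strips between Bohr--Sommerfeld monotone Lagrangians, the asymptotics determine $A(u)$. For strips with one side on cocores, they determine $[u]$. In both cases an upper bound on the valuation bounds the energy, so the same weights converge for all $\rho$. The work consists in proving such a bound for the continuation maps that change $\rho$.

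\begin{rk}
Shrinking the flux in small steps is an idea of L\^e and Ono \cite{LO}, who used it to compute the Floer--Novikov homology of symplectic isotopies of monotone and negatively monotone manifolds. Lemma \ref{lem:neck} is a version of their estimate. Damian \cite{Da} and Gadbled \cite{Ga} adapted the method to exact and monotone Lagrangians in cotangent bundles. Those works concern individual Floer complexes. We apply the method to a bimodule over the generators, with a step size independent of the number of inputs, and this is what gives access to arbitrary branes. For cocores we give a different estimate, which needs only one step. The family $\fM$ and the formula \eqref{eq:sheaf} for the sheaf are due to Kartal.
\end{rk}

\subsection{Outline of the paper}
Section \ref{sec:background} lists the background that we use. In Section \ref{sec:family} we define $\fM$ and prove the two estimates, first for closed $M$ and then for Weinstein $M$. Section \ref{sec:sheaf} deduces the results stated above. No result of \cite{K2} is used, and we do not revisit its applications to stabilizers and mirror symmetry.

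\section{Background on Fukaya categories and homological algebra}\label{sec:background}

We work with the same foundations as \cite{K2}. Fukaya categories are defined by classical transversality: each brane comes with an almost complex structure for which it bounds no non-constant disc, and for generic data no bubbling occurs in moduli spaces of dimension at most one. We take the usual transversality, gluing and orientation theory for granted, as well as Gromov compactness under an energy bound. Solutions have finite energy by definition.

\begin{notation}
We write $O(1)$ for a quantity bounded in terms of $\alpha$, the auxiliary data, the boundary labels and the asymptotics. The bound does not depend on the conformal structure of the domain or on the solution.
\end{notation}

\subsection{Reminders on modules}
Let $\cC$ be a cohomologically unital $A_\infty$-category over $\Lambda$. Put $h_L=\cC(\cdot,L)$ and $h^L=\cC(L,\cdot)$. Tensor products over a full subcategory are given by the bar construction. The next two lemmas are standard.

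\begin{lem}\label{lem:yoneda}
If a full subcategory $\cF\subset\cC$ split-generates $L$ or $L'$, then the composition map $h_{L'}\otimes_\cF h^L\to\cC(L,L')$ is a quasi-isomorphism. In each variable, this map is the linear term of a morphism of $\cC$-modules.
\end{lem}
\begin{proof}
The map and its higher terms are given by the operations of $\cC$. If $L$ or $L'$ lies in $\cF$, the cone is an augmented bar complex and is acyclic. Acyclicity persists under shifts, cones and summands in either variable.
\end{proof}

\begin{lem}\label{lem:finite}
A complex $D$ of projective $R$-modules with finitely generated total cohomology is homotopy equivalent to a complex of projective $R$-modules of finite total rank.
\end{lem}
\begin{proof}
The ring $R$ is Noetherian of finite global dimension. In an acyclic complex of projectives, the modules of cocycles are arbitrarily high syzygies, hence projective. Such a complex is therefore contractible.

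We induct on the projective dimension of $H^*(D)$. If $H^*(D)$ is projective, lift it to cocycles. The resulting map $H^*(D)\to D$ has contractible cone. Otherwise choose a finite free graded module $F$ with zero differential and a chain map $F\to D$ that is onto in cohomology. The cohomology of its cone has smaller projective dimension, so the cone is equivalent to a finite complex $P$. Up to shift, $D$ is then equivalent to the cone of a map $P\to F[1]$.
\end{proof}

\subsection{Reminders on the monotone case}
For closed $M$ we follow \cite[Sections 8--9]{Se}. A perturbation datum on a punctured disc $S$ consists of a family $J$ of tame almost complex structures and a $1$-form $\Theta$ on $S$ with values in $C^\infty(M)$. Let $Y$ be the associated $1$-form with values in Hamiltonian vector fields. A solution of $(du-Y)^{0,1}=0$ is counted with weight $T^{A(u)}$, where
\[
A(u)=\int_S u^*\omega-d(u^*\Theta).
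\]
Any map with the prescribed boundary and asymptotic behavior satisfies, in conformal coordinates,
\begin{equation}\label{eq:curv}
\int_S\omega\big(\partial_su-Y(\partial_s),\,\partial_tu-Y(\partial_t)\big)\,ds\,dt=A(u)+O(1).
\end{equation}
The error is the integral of the curvature of $\Theta$, which is uniformly bounded for consistent data.

The Bohr--Sommerfeld condition enters only through the following fact.

\begin{fact}[{\cite[Lemma 4.1.5]{WW}}]\label{fact:index}
There is a constant $\tau$ with the following property. If $v$ maps a compact oriented surface to $M$ and sends each boundary circle into one of the generators, then $\int v^*\omega$ is $\tau$ times the Maslov index of $v$.
\end{fact}

Both sides are fixed multiples of the Chern number of the prequantum bundle relative to its parallel boundary trivializations, so the sign of $\tau$ plays no role. Two maps with the same labels in $\cF$ and the same asymptotic paths glue to such a $v$, after one of them is reversed. Hence $A(u)$ is determined by the labels, the asymptotics and the index. This is a topological statement, and it does not depend on the equation that $u$ solves.

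\subsection{Reminders on the wrapped case}\label{subsec:wrapped}
For Weinstein $M$ we follow \cite[Section 3]{GPS1}. Let $\cO$ be the directed category formed by cofinal sequences of wrappings of the cocores. Its objects are cylindrical at infinity and diffeomorphic to $\bR^n$. Its operations count unperturbed holomorphic discs $u$ with weight $T^{A(u)}$, where $A(u)=\int u^*\omega$. The category $\cF$ is the localization of $\cO$ at the continuation elements. These are products of the units in $HF(K^+,K)$, for small positive push-offs $K^+$ of $K$.

Restriction of modules from $\cF$ to $\cO$ is cohomologically fully faithful, as it is for any localization. It sends the module $h_L$ of a closed brane to the ordinary Floer module $CF(\cdot,L)$. We need the following generation statement, on which \cite{K2} also relies.

\begin{fact}[{\cite[Section 4]{Sh}}]\label{fact:gen}
Over the Novikov field, the cocores of a Weinstein manifold generate the enlargement of its wrapped Fukaya category by closed, tautologically unobstructed branes, exact or not.
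\end{fact}

The exact case is due to \cite{CDGG,GPS2}. Shende deduces the general case by resolving the diagonal by products of cocores.

We choose $\alpha$ to be pulled back from the contact boundary near infinity. In the metric of a cylindrical almost complex structure, $\alpha$ and $X_\alpha$ then decay at infinity with all derivatives. If $J_L$ is the almost complex structure attached to $L$, we attach $\phi^t_*J_L$ to $\phi^t(L)$. It differs from a cylindrical structure by a tensor with the same decay, and we allow such structures throughout. They have bounded geometry, so the monotonicity argument of \cite[Section 3.2]{GPS1} confines curves of bounded energy to a compact set. This remains true when a closed boundary condition moves in a compact family.

\subsection{Weighted counts of strips}\label{subsec:counts}
A \textbf{strip} is a surface $S$ obtained from $\bR_s\times[0,1]_t$ by removing finitely many boundary points, with boundary components labeled by branes. For $CF(K,K')$, the lower side $t=0$ lies on $K$ and the upper side lies on $K'$. The usual proof of invariance in Floer theory involves three moduli problems.
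\begin{enumerate}
\item Strips modulo translation define a bimodule. If the upper side has a fixed label and no punctures, they define a right module.
\item \textbf{Continuation strips}, whose data interpolate in $s$ between two choices in (1), define a morphism.
\item \textbf{Homotopy strips} have no punctures. Their data are obtained by gluing an interpolation to its reverse and then deforming to the constant one. They show that the linear term of the morphism in (2) is a homotopy equivalence.
\end{enumerate}
We always interpolate within at most two $s$-intervals of length $2$, with uniformly bounded derivatives.

These arguments work for any weight $\wt(u)\in\Lambda^*$ that is locally constant, is multiplicative under breaking, and has the following property.
\begin{equation}\label{eq:star}\tag{$*$}
\parbox{0.82\textwidth}{For fixed labels and asymptotics, in moduli spaces of dimension at most one, an upper bound on $\nu(u)=\operatorname{val}_T\wt(u)$ implies an upper bound on the energy.}
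\end{equation}
Indeed, by \eqref{eq:star} and Gromov compactness, the part of such a moduli space with $\nu\leq N$ is compact up to breaking. So the counts converge in $\Lambda$, and the identities obtained from the ends of one-dimensional moduli spaces hold to every order in $T$.

\section{The algebraic family $\fM$ and continuation in the flux}\label{sec:family}

Fix $z$, $\alpha$ and $z_0$ as in \eqref{eq:z}, and a base point in $M$. For every path $x\colon[0,1]\to M$ that occurs as a limit at $s=\pm\infty$, choose a path $p_x$ from the base point to $x(0)$. Let $u\colon S\to M$ have limits $x_\pm$. For $0<t<1$, orient the line $u(\cdot,t)$ by increasing $s$ and close it up using $x_\pm|_{[0,t]}$ and $p_{x_\pm}$. The resulting class $[u]\in\Gamma$ is independent of $t$. In this section all strips have the weight
\begin{equation}\label{eq:weight}
\wt(u)=T^{A(u)}z^{[u]},\qquad\text{so that}\qquad \nu(u)=A(u)+\langle\alpha,[u]\rangle .
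\end{equation}
Discs that split off at the boundary keep their usual weight. Thus $\wt$ is locally constant and multiplicative under breaking. As in \cite{K2}, holonomy and flux are measured in the same direction: placed on the upper side, $\xi_{z_0}$ contributes $z_0^{[u]}$.

We record two computations. Fix a smooth function $g(t)$ equal to $0$ for $t\leq\frac13$ and to $1$ for $t\geq\frac23$, and put
\[
a(s)=\int_0^1g'(t)\,\alpha(\partial_su)\,dt .
\]
Let $c_t(x)$ be the integral of $\alpha$ over $p_x$ followed by $x|_{[0,t]}$, and let $c(x)=\int_0^1 g'(t)c_t(x)\,dt$. Averaging the definition of $[u]$ against $g'(t)\,dt$ gives
\begin{equation}\label{eq:flux}
\int_Su^*\alpha\wedge dg=\int_\bR a\,ds=\langle\alpha,[u]\rangle+c(x_+)-c(x_-).
\end{equation}
Next, given a function $q\colon S\to\bR$, define $w=\phi^q(u)$ pointwise. The flow preserves $\omega$, $\alpha$ and $X_\alpha$, and $\alpha(X_\alpha)=0$. Therefore
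\begin{equation}\label{eq:gauge}
dw=D\phi^q\,(du+X_\alpha\otimes dq),\qquad w^*\alpha=u^*\alpha,\qquad w^*\omega=u^*\omega+u^*\alpha\wedge dq .
\end{equation}

\subsection{Definition of the family and of the bimodules $\cB_\rho$}
Assume that $M$ is closed. Label both sides of the strip by generators, and consider the equation
\begin{equation}\label{eq:floer}
\big(du-Y+X_\alpha\otimes\rho(s)\,dg\big)^{0,1}=0 .
\end{equation}
The function $\rho$ takes values in $[0,1]$. It is constant in problem (1) of Section \ref{subsec:counts}, and it is interpolated with the other data in problems (2) and (3). The new term has order zero and is supported in the band $\frac13\leq t\leq\frac23$. So it affects neither the local analysis nor the behavior at the boundary punctures.

We use consistent perturbation data with the following properties.
\begin{itemize}
\item The ends at the boundary punctures, and the discs that split off when punctures collide, lie outside the band and carry the data of $\cF$.
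\item Let $I\subset\bR$ be the union of the interpolation intervals and of the intervals of length $2$ centered at the $s$-coordinates of the punctures. Over each component of $\bR\setminus I$, the function $\rho$ is constant and $(Y,J)=(X_{H_t}\otimes dt,J_t)$ is the Floer datum chosen for the two labels in the relevant problem (1).
\end{itemize}
For a Floer datum we require that the \textbf{chords}, meaning the time-one trajectories of $X_{H_t}-\rho g'(t)X_\alpha$ from the lower label to the upper one, be non-degenerate. The two properties are compatible with gluing. Such data are therefore built by the usual induction on the number of punctures, and made regular by a perturbation over $I$. Both the measure of $I$ and its number of components are $O(1)$.

The energy of a solution is $E(u)=\int_S|\partial_su-Y(\partial_s)|^2\,ds\,dt$, where $|v|^2=\omega(v,Jv)$.

\begin{lem}\label{lem:energy}
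In moduli spaces of dimension at most one, solutions of \eqref{eq:floer} satisfy
\[
\nu(u)=\int_\bR a\,ds+O(1),\qquad E(u)=\int_\bR\rho\,a\,ds+O(1).
\]
\end{lem}
\begin{proof}
Fact \ref{fact:index} gives $A(u)=O(1)$, so the first formula follows from \eqref{eq:weight} and \eqref{eq:flux}. By \eqref{eq:floer},
\[
|\partial_su-Y(\partial_s)|^2=\omega\big(\partial_su-Y(\partial_s),\,\partial_tu-Y(\partial_t)\big)+\rho g'\alpha(\partial_su)-\rho g'\alpha(Y(\partial_s)).
\]
By \eqref{eq:curv}, the first term integrates to $A(u)+O(1)=O(1)$. The second integrates to $\int\rho a\,ds$. The third is uniformly bounded and supported in $I\times[\frac13,\frac23]$.
\end{proof}

For constant $\rho$ we obtain $E(u)=\rho\,\nu(u)+O(1)$. Since $\rho\geq0$, property \eqref{eq:star} then holds in all three moduli problems. For $\rho=0$ the energy is bounded outright, so the counts are finite. This justifies the following definition, and shows that the result is independent of the data up to quasi-isomorphism.

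\begin{defn}
For a constant $\rho\in[0,1]$, let $\cB_\rho$ be the $\cF$-bimodule spanned over $\Lambda$ by the chords, whose operations count rigid solutions of \eqref{eq:floer} with the weights \eqref{eq:weight}. Let $\fM$ be the bimodule defined in the same way over $R$, for $\rho=0$, with $z^{[u]}$ read as a monomial of $R$.
\end{defn}

Thus $\fM$ is the family of \cite{K2}, and $\fM|_z=\cB_0$. To describe the other end of the interval, push forward the data of $\cF$ by $\phi^1$ and tensor with $\xi_{z_0}$. This gives a category $\phi_z(\cF)$ that is strictly isomorphic to $\cF$.

\begin{lem}\label{lem:graph}
The bimodule $\cB_1$ is isomorphic to $(K,K')\mapsto CF(K,\phi_z(K'))$.
\end{lem}
\begin{proof}
Put $w=\phi^{g}(u)$. By \eqref{eq:gauge}, $u$ solves \eqref{eq:floer} with $\rho=1$ exactly when $w$ solves the ordinary Floer equation for the data $(\Theta\circ\phi^{-g},\phi^g_*J)$, with the upper labels moved by $\phi^1$. These data are consistent with those of $\cF$ on the lower side and with those of $\phi_z(\cF)$ on the upper side. So they define the bimodule in the statement. By \eqref{eq:gauge} and \eqref{eq:flux}, the weight of $w$ in that bimodule is
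\begin{equation}\label{eq:rescale}
T^{A(w)}z_0^{[u]}=T^{c(x_+)-c(x_-)}\wt(u).
\end{equation}
Rescaling the basis elements removes the factor $T^{c(x_+)-c(x_-)}$.
\end{proof}

\subsection{Independence of the flux}
Our goal is the following statement.

\begin{prop}\label{prop:closed}
The bimodules $\cB_0$ and $\cB_1$ are quasi-isomorphic.
\end{prop}

Fix $\rho_0\in[0,1]$ and Floer data $(H,J)$ for $\cB_{\rho_0}$, one for each pair of generators. The next lemma says that a Floer trajectory must spend energy in order to accumulate a period of $\alpha$.

\begin{lem}\label{lem:neck}
There are $\epsilon,C>0$ with the following property. Let $\rho$ be a constant with $|\rho-\rho_0|\leq\epsilon$, and let $J'$ be $\epsilon$-close to $J$ in $C^0$. Let $u$ solve \eqref{eq:floer} on $[s_0,s_1]\times[0,1]$, with boundary on a pair of generators and with Floer datum $(H,J')$. Then
\[
\Big|\int_{s_0}^{s_1}a\,ds\Big|\leq C\,(E(u)+1).
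\]
\end{lem}
\begin{proof}
There are finitely many pairs of generators, so we may fix one, say $(K,K')$. Put $V_t=X_{H_t}-\rho_0g'(t)X_\alpha$. The graphs of its finitely many chords are disjoint arcs in $[0,1]\times M$. Hence there is a smooth family of functions $f_t\colon M\to\bR$ with $df_t=\alpha$ on a neighborhood $U$ of these arcs.

Let $\|\cdot\|$ be the $L^2$-norm over $[0,1]$ defined by $J$. There is $\delta>0$ such that every path $y$ from $K$ to $K'$ with $\|\dot y-V_t(y)\|\leq3\delta$ has its graph in $U$. Indeed, a sequence of paths for which this norm tends to zero is bounded in $W^{1,2}$, so a subsequence converges uniformly to a chord.

The equation for $u$ reads
\[
\partial_tu-V_t(u)=J'\partial_su-(\rho-\rho_0)g'X_\alpha .
\]
If $\epsilon$ is small, the graph of $u(s,\cdot)$ therefore lies in $U$ whenever $\|\partial_su(s,\cdot)\|\leq\delta$. Consider
\[
b(s)=\int_0^1g'(t)\,(\alpha-df_t)(\partial_su)\,dt .
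\]
It satisfies $|b(s)|\leq C_1\|\partial_su\|$ for a constant $C_1$, and it vanishes when $\|\partial_su\|\leq\delta$. Hence $|b(s)|\leq C_1\delta^{-1}\|\partial_su\|^2$ for all $s$. For small $\epsilon$ the metrics of $J$ and $J'$ differ by a factor of at most $2$, so $\int|b|\,ds\leq 2C_1\delta^{-1}E(u)$. Finally, $a-b$ is the derivative of the uniformly bounded function $s\mapsto\int_0^1g'(t)f_t(u(s,t))\,dt$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Decrease $\epsilon$ so that $C\epsilon\leq\frac12$ and the chords remain non-degenerate for $|\rho-\rho_0|\leq\epsilon$. Let $\rho_1\in[0,1]$ be within $\epsilon$ of $\rho_0$. Define $\cB_{\rho_1}$ using the same Hamiltonians $H$ and regular almost complex structures $J'$ that are $\epsilon$-close to $J$.

We verify \eqref{eq:star} for the continuation strips between $\cB_{\rho_0}$ and $\cB_{\rho_1}$, in both directions, and for the homotopy strips. We keep $\rho(s)$ between $\rho_0$ and $\rho_1$. By Lemma \ref{lem:energy},
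\[
E(u)=\rho_0\,\nu(u)+\int_\bR(\rho-\rho_0)\,a\,ds+O(1).
\]
The set $I$ has measure $O(1)$, and the data are uniformly bounded on the band. By the Cauchy--Schwarz inequality, the integral over $I$ is at most $O(1)(1+\sqrt{E(u)})$. On each of the $O(1)$ components of $\bR\setminus I$, the function $\rho$ is constant and Lemma \ref{lem:neck} applies. Together these components contribute at most $\epsilon C\,E(u)+O(1)$. Therefore
\[
\tfrac12E(u)\leq\rho_0\,\nu(u)+O(1)\big(1+\sqrt{E(u)}\big).
\]
As $\rho_0\geq0$, this proves \eqref{eq:star}. The terms $O(1)$ depend on the number of punctures, but $\epsilon$ does not. So all components of the continuation morphism converge, and it is a quasi-isomorphism of bimodules. The quasi-isomorphism class of $\cB_\rho$ is thus locally constant on $[0,1]$, and hence constant.
\end{proof}

\subsection{The Weinstein case}
Now let $M$ be Weinstein. The objects of $\cO$ are contractible, and this gives the well-known grading of $\cO$ by $\Gamma$. Choose a path from the base point to each cocore, and carry it along the wrapping isotopies. For a generator $x\in K\cap K'$ of $\cO(K,K')$, let $|x|\in\Gamma$ be the class of the loop that reaches $x$ through $K$ and returns through $K'$.

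The boundary of a disc is null-homologous, so the operations preserve this grading. Intersection points of $K$ with a small push-off have degree $0$, and hence so do the continuation elements. The grading therefore passes to the localization $\cF$, and
\[
\Phi(x)=z^{|x|}x
\]
is a strict automorphism of $R\otimes_\Lambda\cF$. We write $\Phi_z$ for its specialization at our fixed point $z$.

Choose each path $p_x$ to run through the lower label. A strip with lower labels in $\cO$ and lower inputs $x_1,\dots,x_k$ then has
\begin{equation}\label{eq:degree}
[u]=|x_1|+\dots+|x_k| ,
\end{equation}
as one sees by pushing the midline to the lower side. So the family $\fM$, defined by inserting $z^{[u]}$ into the diagonal bimodule of $\cO$ and localizing, is the diagonal bimodule of $R\otimes_\Lambda\cF$ with its right action pulled back by $\Phi$. Since $h_L\otimes_\cF\cF\simeq h_L$, we obtain
\begin{equation}\label{eq:twist}
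h_L\otimes_\cF\fM\simeq\Phi^*(R\otimes_\Lambda h_L),\qquad h_L\otimes_\cF\fM|_z\simeq\Phi_z^*h_L .
\end{equation}

\begin{prop}\label{prop:weinstein}
For every closed, tautologically unobstructed brane $L$, we have $\Phi_z^*h_L\simeq h_{\phi_z(L)}$.
\end{prop}
\begin{proof}
By Section \ref{subsec:wrapped}, it suffices to prove this over $\cO$. After a small Hamiltonian isotopy, both $L$ and $\phi^1(L)$ are in general position with respect to the countably many objects of $\cO$.

Consider holomorphic strips $w$ with lower labels in $\cO$, no upper punctures, and the moving boundary condition
\[
w(s,1)\in\phi^{\rho(s)}(L).
\]
At the point $(s,1)$ we use the almost complex structure $\phi^{\rho(s)}_*J_L$, so no discs bubble off. Put $q=\rho(s)g(t)$ and $u=\phi^{-q}(w)$. The upper side of $u$ lies on $L$. Give $w$ the weight $\wt(u)$, multiplied by the unitary holonomy of the local system of $L$ along $u(\cdot,1)$.

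For $\rho\equiv0$ this count defines $\Phi_z^*h_L$, by \eqref{eq:degree}. For $\rho\equiv1$ it defines $h_{\phi_z(L)}$ in a rescaled basis, by the computation \eqref{eq:rescale}. It remains to verify \eqref{eq:star} for the continuation and homotopy strips, where $\rho$ now ranges over all of $[0,1]$.

The strip is simply connected, so $w^*\alpha=df$ for a function $f$ that tends to $0$ as $s\to-\infty$. By \eqref{eq:gauge}, Stokes' theorem and integration by parts, the energy $E(w)=\int_S w^*\omega$ satisfies
\begin{equation}\label{eq:stokes}
\begin{split}
E(w)-A(u)&=\int_Sdf\wedge dq=\int_\bR\rho(s)\,\partial_sf(s,1)\,ds\\
&=\rho(+\infty)f(+\infty)-\int_\bR\rho'(s)f(s,1)\,ds .
\end{split}
\end{equation}
On each object of $\cO$, the form $\alpha$ has a primitive. This primitive is constant along the rays near infinity, so it is bounded. Following the lower side of the strip, we find that $f(s,0)=O(1)$ for all $s$, and that $f(+\infty)=O(1)$. Since $\alpha$ is bounded, crossing the strip gives
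\[
|f(s,1)|\leq O(1)\Big(1+\int_0^1|\partial_tw(s,t)|\,dt\Big).
\]
Insert this into \eqref{eq:stokes}. The $L^1$- and $L^2$-norms of $\rho'$ are $O(1)$, so the Cauchy--Schwarz inequality yields
\[
E(w)\leq A(u)+O(1)\big(1+\sqrt{E(w)}\big).
\]
Finally, $A(u)=\nu(u)+O(1)$ by \eqref{eq:degree}. This proves \eqref{eq:star}.
\end{proof}

\section{Algebraicity of the sheaf}\label{sec:sheaf}

We first prove the abstract theorem, that $h_L\otimes_\cF\fM|_z\simeq h_{\phi_z(L)}$, and then use it to construct $\cE$.

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
If $M$ is Weinstein, combine \eqref{eq:twist} with Proposition \ref{prop:weinstein}.

If $M$ is closed, push forward by $\phi_z$ the data used for $\cF$ and $L$. Since $\cF$ split-generates $L$, the category $\phi_z(\cF)$ split-generates $\phi_z(L)$. Extend these data, and those in Lemma \ref{lem:graph}, to a Fukaya category containing $\cF$, $\phi_z(\cF)$ and $\phi_z(L)$. Then there are quasi-isomorphisms of right modules in the variable $K\in\cF$,
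\[
(h_L\otimes_\cF\fM|_z)(K)\simeq(h_L\otimes_\cF\cB_1)(K)\cong h_{\phi_z(L)}\otimes_{\phi_z(\cF)}h^K\simeq h_{\phi_z(L)}(K).
\]
They are given, in order, by Proposition \ref{prop:closed}, Lemma \ref{lem:graph} and Lemma \ref{lem:yoneda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sheaf}]
By Assumption \ref{assump} and Fact \ref{fact:gen}, $\cF$ split-generates $L$ and $L'$. Consider the complex of free $R$-modules
\begin{equation}\label{eq:sheaf}
D=h_{L'}\otimes_\cF\fM\otimes_\cF h^L .
\end{equation}
We claim that its cohomology is finitely generated. Since $R$ is Noetherian, this property is preserved by shifts, cones and summands. So it suffices to check it for the complexes $(h_{L'}\otimes_\cF\fM)(K)$ with $K\in\cF$. In the Weinstein case, \eqref{eq:twist} identifies their cohomology with $R\otimes_\Lambda HF(K,L')$. In the closed case, the same reduction in the variable $L'$ leads to the complexes $\fM(K,K')$, which are free of finite rank. This proves the claim.

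By Lemma \ref{lem:finite}, $D$ is homotopy equivalent to a finite complex $\cE$ of vector bundles on $\operatorname{Spec}R$. Restriction to $z$ preserves homotopy equivalences and commutes with the bar construction. Theorem \ref{thm:abstract} and Lemma \ref{lem:yoneda} now give
\[
\cE|_z\simeq h_{L'}\otimes_\cF\fM|_z\otimes_\cF h^L\simeq h_{\phi_z(L')}\otimes_\cF h^L\simeq CF(L,\phi_z(L')).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Write $\cE$ as a summand of a finite free module, and extend its differential by zero to a matrix $d$ over $R$. Then $\dim H^*(\cE|_z)=\operatorname{rk}\cE-2\operatorname{rk}d(z)$. The locus in the first assertion is therefore cut out by minors of $d$.

For the second assertion, put $z=T^{t[\alpha]}$ and take a minor of the largest size that does not vanish for all $t$. It is a finite sum $\sum_ib_iT^{tr_i}$, with $b_i\in\Lambda^*$ and distinct $r_i\in\bR$. This sum can vanish only when two of its terms have the same valuation, which happens for finitely many $t$.
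\end{proof}

\end{document}
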